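\documentclass[draftcls,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the UCI Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal coding of integers (UCI) is a prefix code whose average length is at most a constant times $\max\{1,H(P)\}$ for every nonincreasing distribution $P$. Yan, Han, and Zheng recently characterized the infimum $C^*$ of the achievable constants by an inequality $\Sigma(B)\le\frac74$, where $\Sigma$ is an explicit series. We give a short, self-contained proof of their theorem. The least favorable distributions are found by comparing three measures at a single point. The code is obtained by defining the partial sums of its lengths as a maximum of linear functions with integer coefficients, so that its validity needs no separate proof. We also show that a single code attains $C^*$, and that $C^*>2$, without numerical computation. The known $38$ decimal digits of $C^*$ follow from an elementary tail bound and two finite sums evaluated by Yan, Han, and Zheng, which we have not recomputed.
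\end{abstract}

\section{Introduction}\label{sec:intro}
A source with a known distribution can be encoded by a prefix code whose average length is within one bit of the entropy~\cite{EIT}. Often only the ranking of the symbols by probability is known. Elias~\cite{Elias75} showed that one fixed code then serves all such sources, at the cost of a constant factor.

The problem is stated as follows. Let $\mathcal P_{\mathbb N}$ be the set of distributions $P$ on $\mathbb N=\{1,2,\ldots\}$ with $P(1)\ge P(2)\ge\cdots$ and finite entropy $H(P)$. For a binary prefix code $\mathcal C$ on $\mathbb N$ with codeword lengths $L(m)$, put $A_P(L)\triangleq\sum_m P(m)L(m)$. The \emph{minimum expansion factor} of $\mathcal C$ and its optimal value are
\[
C^*_{\mathcal C}\triangleq\sup_{P\in\mathcal P_{\mathbb N}}\frac{A_P(L)}{\max\{1,H(P)\}},
\qquad
C^*\triangleq\inf_{\mathcal C}C^*_{\mathcal C}.
\]
A code with $C^*_{\mathcal C}<\infty$ is called a \emph{universal coding of integers} (UCI).

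The $\gamma$ code of Elias gives $C^*\le3$. Yan and Lin~\cite{YL21,YL22} proved $2\le C^*\le2.5$, and Yan and Han~\cite{YH25} lowered the upper bound to $2.0386$ with their $\nu$ code. Minimax codes for ranked sources under related criteria had been studied by Rissanen~\cite{Rissanen78} and Elias~\cite{Elias83}. Finally, Yan, Han, and Zheng~\cite[Thms.~9 and~10]{YHZ} found a series $\Sigma(B)$, given in Equation~\eqref{eq:Sigma} below, such that for every $B\ge1$
\begin{equation}\label{eq:main}
\text{some prefix code has }L(1)=1\text{ and }C^*_{\mathcal C}\le B
\quad\Longleftrightarrow\quad\Sigma(B)\le\tfrac74 .
\end{equation}
They named the right-hand side the \emph{UCI inequality} and deduced that $C^*=\inf\{B\ge1\mid\Sigma(B)\le\frac74\}$. Evaluating $\Sigma$ by computer then gave $C^*=2.000124757\cdots$.

Their proof, the only one known to us, has two stages. The first reduces $\mathcal P_{\mathbb N}$ to two sequences of distributions. In its shorter version~\cite[App.~A]{YHZ}, this is done by an iterative allocation of mixture weights. The second stage prescribes the number of codewords of each length and must then prove that these numbers are nonnegative~\cite[Lemmas~9--12 and Thm.~7]{YHZ}. It also invokes the bound for the $\nu$ code.

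In this paper, we keep the two stages and shorten both. Our contributions are the following.
\begin{enumerate}
\item We obtain the least favorable distributions from one observation: a finitely supported $P$ agrees, away from the point $1$, with a nonnegative combination of either sequence. Only the masses at $1$ remain to be compared (Theorem~\ref{thm:lfd}).
\item We prove a Kraft inequality for codes whose partial sums of lengths obey prescribed bounds (Theorem~\ref{thm:kraft}). Its code is valid by convexity, whatever the bounds are. Equation~\eqref{eq:main} follows by specializing the bounds (Theorem~\ref{thm:uci}), and no earlier result on UCI is assumed.
\item We prove that the infimum $C^*$ is attained (Theorem~\ref{thm:opt}). In~\cite{YHZ} it is left undecided whether the optimum is one code or only a limit of codes.
\end{enumerate}

Several ingredients are due to others. The two sequences, the plan of writing $P$ as a mixture of them, and the necessity half of Theorem~\ref{thm:kraft} come from~\cite{YHZ}. The passage between partial sums and sums of positive parts is classical in majorization~\cite{MOA}, and our code is a discrete Legendre--Fenchel biconjugate~\cite{Murota}. Everything needed from these sources is proved below.

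Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:lfd} treats the least favorable distributions, Section~\ref{sec:uci} proves the main theorems, and Section~\ref{sec:con} concludes. The Appendix concerns the numerical value of $C^*$ and is the only place where a machine computation is used.

\section{Preliminaries}\label{sec:pre}
This section defines $\Sigma(B)$ and lists the textbook facts that we use.

\subsection{Notations}
We write $\log$ for $\log_2$, $x^+$ for $\max\{x,0\}$, and $h$ for the binary entropy function. For a code with lengths $L(m)$, let $S(k)\triangleq\sum_{m=1}^kL(m)$, with $S(0)=0$.

Let $k\ge2$. The function $h(t)+t\log(k-1)$ increases strictly and continuously on $[0,\frac12]$, from $0$ to a value at least $1$. Let $\varepsilon_k$ be the point where it equals $1$, and let $\sigma_k\triangleq1/\varepsilon_k$. Then $\sigma_2=2$. Concavity gives $h(t)\ge2t$ on $[0,\frac12]$, so, as noted in~\cite{YHZ},
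\begin{equation}\label{eq:sigma}
\sigma_k\ge2+\log(k-1).
\end{equation}
For real $B\ge1$ and integers $k\ge2$ and $n\ge1$, define
\begin{equation}\label{eq:Sigma}
\begin{aligned}
c_B(k)&\triangleq\min\big\{k+(B-1)(k-1)\sigma_k,\ Bk\log k\big\},\\
d_n(B)&\triangleq\sup_{k\ge2}\,\{nk-c_B(k)\},\\
\Sigma(B)&\triangleq\sum_{n=3}^\infty\lceil d_n(B)\rceil2^{-n},
\end{aligned}
\end{equation}
where $\lceil\infty\rceil=\infty$. These are the quantities of~\cite{YHZ}. Taking $k=2$ gives
\begin{equation}\label{eq:two}
d_n(B)\ge2n-2B,
\end{equation}
so $\Sigma(B)$ is well defined in $(-\infty,\infty]$. Each $c_B(k)$ is continuous and nondecreasing in $B$, and hence $\Sigma$ is nonincreasing.

\subsection{Conventions and classical results}
Codeword lengths are positive integers. We do not assume that they are sorted. The following facts can be found in~\cite[Chs.~2 and~5]{EIT}.
\begin{enumerate}
\item A prefix code on $\mathbb N$ with lengths $L(m)$ exists if and only if $\sum_m2^{-L(m)}\le1$ (the Kraft inequality).
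\item The average length of a prefix code under any distribution is at least the entropy.
\item Entropy is concave, and merging symbols does not increase it.
\end{enumerate}

\section{Least Favorable Distributions}\label{sec:lfd}
In this section, we turn the condition $C^*_{\mathcal C}\le B$ into bounds on the sums $S(k)$.

Let $U_k$ be uniform on $\{1,\ldots,k\}$. For $k\ge2$, let $E_k$ have mass $1-\varepsilon_k$ at $1$ and mass $\varepsilon_k/(k-1)$ at each of $2,\ldots,k$. Both distributions lie in $\mathcal P_{\mathbb N}$, with $H(U_k)=\log k$ and $H(E_k)=1$. Put
\[
T(\mathcal C)\triangleq\sup_{k\ge2}\max\Big\{A_{E_k}(L),\ \frac{A_{U_k}(L)}{\log k}\Big\}.
\]
The entropy bound shows that the mean of $L(2),\ldots,L(k)$ is at least $\log(k-1)$. Thus $A_{E_k}(L)\ge(1-\varepsilon_k)L(1)+1-h(\varepsilon_k)$. Since $\varepsilon_k\to0$ by Equation~\eqref{eq:sigma}, we recover the known bound~\cite{YL22,YHZ}
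\begin{equation}\label{eq:first}
T(\mathcal C)\ge1+L(1).
\end{equation}

The next statement is~\cite[Thm.~5]{YHZ}. It implies~\cite[Thm.~4]{YHZ}, where the supremum runs over a larger subfamily of $\mathcal P_{\mathbb N}$.

\begin{theorem}\label{thm:lfd}
Every prefix code $\mathcal C$ satisfies $C^*_{\mathcal C}=T(\mathcal C)$.
\end{theorem}
\begin{proof}
Write $T=T(\mathcal C)$. Clearly $T\le C^*_{\mathcal C}$. We may therefore assume $T<\infty$, and we must show that $A_P(L)\le T\max\{1,H(P)\}$ for all $P\in\mathcal P_{\mathbb N}$.

First let $P$ have finite support. With $p_k\triangleq P(k)-P(k+1)\ge0$, form the measures
\[
V\triangleq\sum_{k\ge2}kp_k\,U_k,\qquad W\triangleq\sum_{k\ge2}(k-1)\sigma_kp_k\,E_k .
\]
At every $m\ge2$ we have $V(m)=W(m)=\sum_{k\ge m}p_k=P(m)$. At the remaining point, $V(1)=P(2)\le P(1)$. In each case below, $P$ is written as a nonnegative combination of probability distributions, so the coefficients automatically sum to $1$.
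\begin{enumerate}
\item Case $W(1)\le P(1)$: Here $P=W+\big(P(1)-W(1)\big)U_1$ is a mixture of $U_1$ and the $E_k$. Each has average length at most $T$, by Equation~\eqref{eq:first} and the definition of $T$. Hence $A_P(L)\le T$.
\item Case $W(1)>P(1)$: Here $P$ lies on the segment from $V$ to $W$, so it is a mixture of the $U_k$ and $E_k$ with $k\ge2$. Each such distribution $Q$ satisfies $A_Q(L)\le TH(Q)$. Concavity of entropy gives $A_P(L)\le TH(P)$.
\end{enumerate}

For general $P$, let $P_N$ be obtained by moving all the mass beyond $N$ to the point $1$. Then $P_N$ is nonincreasing and $H(P_N)\le H(P)$, so
\[
\sum_{m=1}^NP(m)L(m)\le A_{P_N}(L)\le T\max\{1,H(P)\}.
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:sums}
Let $B\ge1$ and $L(1)=1$. Then $C^*_{\mathcal C}\le B$ if and only if $S(k)\le c_B(k)$ for all $k\ge2$.
\end{corollary}
\begin{proof}
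Substitute $A_{E_k}(L)=1+\frac{S(k)-k}{(k-1)\sigma_k}$ and $A_{U_k}(L)=\frac{S(k)}k$ into $T(\mathcal C)\le B$.
\end{proof}

\section{The UCI Inequality and the Optimal UCI}\label{sec:uci}
We first decide when a prefix code can meet prescribed bounds on $S(k)$, and then apply the answer to the bounds $c_B(k)$.

\subsection{A Kraft inequality for partial sums}
\begin{theorem}\label{thm:kraft}
Let $c(0),c(1),\ldots$ be real numbers with $c(0)=0$ and $c(k)\ge k$, and let
\[
b_n\triangleq\sup_{k\ge0}\,\lceil nk-c(k)\rceil,\qquad n\in\mathbb N .
\]
A prefix code with $S(k)\le c(k)$ for all $k$ exists if and only if $\sum_{n\ge1}b_n2^{-n}\le2$. In that case, one such code has the lengths
\begin{equation}\label{eq:code}
L(m)=F(m)-F(m-1),\qquad\text{where } F(k)\triangleq\max_{n\ge1}\,\{nk-b_n\}.
\end{equation}
\end{theorem}
\begin{proof}
For any sequence $L$ of positive integers, let $D_n\triangleq\sum_m(n-L(m))^+$. Since $\sum_{n\ge1}(n-\ell)^+2^{-n}=2\cdot2^{-\ell}$ for $\ell\in\mathbb N$, we have
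\begin{equation}\label{eq:identity}
\sum_{n\ge1}D_n2^{-n}=2\sum_{m\ge1}2^{-L(m)}.
\end{equation}

Suppose that the code exists. Then $D_n\ge nk-S(k)\ge nk-c(k)$ for every $k$. As $D_n$ is an integer or infinite, $D_n\ge b_n$. Equation~\eqref{eq:identity} and the Kraft inequality give $\sum_nb_n2^{-n}\le2$.

Conversely, suppose that $\sum_nb_n2^{-n}\le2$. The assumptions on $c$ give $b_n\ge0$ and $b_1=0$, so all $b_n$ are finite. By the definition of $b_n$, the integers $nk-b_n$ are at most $c(k)$. Hence $F(k)$ is a well-defined integer with $F(k)\le c(k)$. Moreover, $F(0)=0$, $F(1)\ge1$, and $F$ is convex, being a maximum of affine functions. Equation~\eqref{eq:code} therefore defines a nondecreasing sequence $L$ of positive integers with $S(k)=F(k)\le c(k)$.

The positive terms of the series $D_n$ now come first, so each of its partial sums equals $nk-F(k)$ for some $k\ge0$. This is at most $b_n$ by the definition of $F$. Thus $D_n\le b_n$, and Equation~\eqref{eq:identity} shows that $L$ satisfies the Kraft inequality.
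\end{proof}

The formula for $F$ occurs in~\cite[Lemma~7]{YHZ} as a property of a code that is already known to exist. Taking it as the definition of the code is what removes the validity analysis.

\subsection{The UCI inequality}
Call a number $B\ge1$ \emph{feasible} if some prefix code has $L(1)=1$ and $C^*_{\mathcal C}\le B$. We need one feasible value. The following was first obtained in~\cite{YL22}, with a different code.

\begin{lemma}\label{lem:seed}
The number $\frac52$ is feasible.
\end{lemma}
\begin{proof}
Let $L(1)=1$ and $L(m)=\lfloor4+\frac32\log(m-1)\rfloor$ for $m\ge2$. The Kraft sum is at most $\frac12+\frac18\sum_{j\ge1}j^{-3/2}\le\frac78$. By Equation~\eqref{eq:sigma}, for $k\ge2$,
\[
S(k)\le1+(k-1)\big(4+\tfrac32\log(k-1)\big)\le k+\tfrac32(k-1)\sigma_k .
\]
The convex function $g(x)=\frac52x\log x$ satisfies $g(2)=5=S(2)$ and, for $k\ge3$,
\[
g(k)-g(k-1)\ge g'(k-1)\ge\tfrac52\log(k-1)+3\ge L(k).
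\]
Hence $S(k)\le g(k)$ for all $k\ge2$, and Corollary~\ref{cor:sums} applies.
\end{proof}

\begin{theorem}\label{thm:uci}
A real number $B\ge1$ is feasible if and only if $\Sigma(B)\le\frac74$.
\end{theorem}
\begin{proof}
Set $c_B(0)=0$ and $c_B(1)=1$, so that $S(1)\le c_B(1)$ means $L(1)=1$. Note that $c_B(k)\ge k$ for all $k$. By Corollary~\ref{cor:sums} and Theorem~\ref{thm:kraft}, $B$ is feasible if and only if
\begin{equation}\label{eq:criterion}
\sum_{n\ge1}b_n(B)2^{-n}\le2,\qquad\text{where } b_n(B)\triangleq\max\big\{n-1,\lceil d_n(B)\rceil\big\}.
\end{equation}
This sum is at least $\frac14+\Sigma(B)$, so every feasible $B$ has $\Sigma(B)\le\frac74$. For the converse, assume $\Sigma(B)\le\frac74$.
\begin{enumerate}
\item Case $\frac32\le B<\frac52$: For $k\ge2$ we have $\sigma_k\ge2$ and $\frac32k\log k\ge2k-1$. Hence $c_B(k)\ge2k-1$, which gives $b_1(B)=0$ and $b_2(B)=1$. For $n\ge3$, Equation~\eqref{eq:two} gives $d_n(B)>2n-5\ge n-2$, so $b_n(B)=\lceil d_n(B)\rceil$. The sum in Equation~\eqref{eq:criterion} thus equals $\frac14+\Sigma(B)\le2$.
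\item Case $B\ge\frac52$: Lemma~\ref{lem:seed} shows that $B$ is feasible.
\item Case $B<\frac32$: This cannot occur. We would have $\Sigma(\frac32)\le\frac74$, so $\frac32$ would be feasible by the first case, contrary to Equation~\eqref{eq:first}.\qedhere
\end{enumerate}
\end{proof}

\subsection{The optimal UCI}
The following theorem contains all three parts of~\cite[Thm.~10]{YHZ} and replaces the infimum there by a minimum.

\begin{theorem}\label{thm:opt}
For real $B\ge1$, we have $\Sigma(B)\le\frac74$ if and only if $B\ge C^*$. In particular,
\[
C^*=\min\Big\{B\ge1\ \Big|\ \Sigma(B)\le\frac74\Big\}.
\]
The code $\mathcal C$ given by Equation~\eqref{eq:code} with $b_n=b_n(C^*)$ satisfies $C^*_{\mathcal C}=C^*$.
\end{theorem}
\begin{proof}
By Equation~\eqref{eq:first}, $C^*\ge2$, and every code with $L(1)\ge2$ has $C^*_{\mathcal C}\ge3$. Since $\frac52$ is feasible, $C^*$ is the infimum of the feasible numbers. Thus every $B>C^*$ is feasible, and no $B<C^*$ is.

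Now let $B$ decrease to $C^*$. The ceiling function is left-continuous, so each $\lceil nk-c_B(k)\rceil$ increases to its value at $C^*$. Taking the supremum over $k$, we see that $b_n(B)$ increases to $b_n(C^*)$. By monotone convergence, Equation~\eqref{eq:criterion} holds at $C^*$, so $C^*$ is feasible. The claims now follow from Theorems~\ref{thm:uci} and~\ref{thm:kraft} and Corollary~\ref{cor:sums}.
\end{proof}

\begin{remark}
Both halves of the proof of Theorem~\ref{thm:kraft} apply to the code of Equation~\eqref{eq:code}, so it has $D_n=b_n$. Taking second differences, with $b_0=0$, shows that it has $b_{n+1}-2b_n+b_{n-1}$ codewords of length $n$. For feasible $B<\frac52$ and $b_n=b_n(B)$, these are exactly the numbers prescribed in~\cite[Construction~1]{YHZ}.
\end{remark}

\section{Conclusions}\label{sec:con}
The UCI inequality rests on two facts. For codes with $L(1)=1$, a bound on the expansion factor is equivalent to bounds on the partial sums of the lengths. Such bounds can be met exactly when their integer Legendre--Fenchel transform $b_n$ satisfies $\sum_nb_n2^{-n}\le2$. The threshold $\frac74$ is this $2$ minus the contribution $\frac14$ of the terms $n=1,2$. Because the criterion is preserved as $B$ decreases to a limit, one code attains $C^*$.

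\appendix[Numerical Bounds for $C^*$]
Nothing above depends on this appendix. Let $\Sigma_N(B)$ be the part of the series $\Sigma(B)$ with $n\le N$. Part~(2) of the next lemma replaces the tail analysis of~\cite[App.~D]{YHZ}.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[$(1)$] $\Sigma(2)=\infty$, and hence $C^*>2$.
\item[$(2)$] Let $2<B\le3$, $N\ge3$, and $\beta\triangleq\frac{B-2}{B-1}$. Then
\[
0<\Sigma(B)-\Sigma_N(B)\le(N+2)2^{-N}+5\cdot2^{-N/2}+\frac{B-1}{15}\cdot\frac{2^{-\beta N}}{1-2^{-\beta}} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ Let $n\ge6$, $y=n-2$, and $k=1+\lfloor2^y/(\mathrm ey)\rfloor\ge2$. From $h(t)\le t\log(\mathrm e/t)$ we get $h(\frac1y)+\frac1y\log(k-1)\le1$, that is, $\sigma_k\le n-2$. Therefore
\[
d_n(2)\ge(n-1)k-(k-1)(n-2)\ge k>\frac{2^n}{4\mathrm e(n-2)},
\]
and $\Sigma(2)$ diverges by comparison with the harmonic series. Theorem~\ref{thm:opt} gives $C^*>2$.

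$(2)$ Positivity follows from Equation~\eqref{eq:two}. For $b>0$, differentiation gives
\[
\max_{x>0}\,x(a-b\log x)=\frac{b}{\mathrm e\ln2}\,2^{a/b}.
\]
Apply this with $x=k$, and then, using Equation~\eqref{eq:sigma}, with $x=k-1$:
\begin{align*}
nk-Bk\log k&\le\frac{B}{\mathrm e\ln2}\,2^{n/B}\le2\cdot2^{n/2},\\
nk-k-(B-1)(k-1)\sigma_k&\le n-1+\frac{B-1}{4\mathrm e\ln2}\,2^{(n-1)/(B-1)}.
\end{align*}
The sum of the two right-hand sides bounds $d_n(B)$. Since $8\mathrm e\ln2>15$, it follows that
\[
\lceil d_n(B)\rceil2^{-n}\le n2^{-n}+2\cdot2^{-n/2}+\frac{B-1}{15}\,2^{-\beta(n-1)}.
\]
Summing over $n>N$ gives the claim.
\end{proof}

The terms of $\Sigma_N(B)$ can be found by bisection in $k$, because both expressions just bounded are concave for $k\ge3$. This is clear for the first. For the second, treat $k$ as real and put $y=\sigma_k$, as in~\cite[App.~B]{YHZ}. Then $\log(k-1)=y-yh(\frac1y)$, so the derivative of $(k-1)\sigma_k$ is $y+1/\ln(2-\frac2y)$. This increases with $y$ for $y\ge4$, where $y(y-1)\ln^2(2-\frac2y)>1$. Finally, $y$ increases with $k$, and $\sigma_3>4$ because $h(\frac14)+\frac14>1$.

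What remains is arithmetic. Let $N=2^{20}$ and
\begin{align*}
B_1&=2.0001247570361019786170117629757988625444,\\
B_2&=2.0001247570361019786170117629757988625463.
\end{align*}
The ball-arithmetic results in the last rows of~\cite[Tables~II and~III]{YHZ} imply
\begin{equation}\label{eq:machine}
\Sigma_N(B_1)>\tfrac74,\qquad\Sigma_N(B_2)<\tfrac74-5.8\times10^{-37}.
\end{equation}
We quote these two evaluations and have not rerun them. At $B_2$ we have $\beta>1.2474\times10^{-4}$, so
\[
2^{-\beta N}<2^{-130.79}<4.3\times10^{-40},\qquad
\frac1{1-2^{-\beta}}\le1+\frac1{\beta\ln2}<11600 .
\]
Lemma~\ref{lem:tail}(2) then gives $\Sigma(B_2)-\Sigma_N(B_2)<3.4\times10^{-37}$. Given Equation~\eqref{eq:machine}, we obtain $\Sigma(B_2)<\frac74<\Sigma(B_1)$. By Theorem~\ref{thm:opt}, $B_1<C^*\le B_2$, which yields the value found in~\cite{YHZ}:
\[
C^*=2.00012475703610197861701176297579886254\cdots .
\]

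\begin{thebibliography}{10}

\bibitem{EIT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Hoboken, NJ, USA: Wiley, 2006.

\bibitem{Elias75}
P.~Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~194--203, 1975.

\bibitem{YL21}
W.~Yan and S.-J. Lin, ``On the minimum of the expansion factor for universal coding of integers,'' \emph{IEEE Trans. Commun.}, vol.~69, no.~11, 2021.

\bibitem{YL22}
W.~Yan and S.-J. Lin, ``A tighter upper bound of the expansion factor for universal coding of integers and its code constructions,'' \emph{IEEE Trans. Commun.}, vol.~70, no.~7, 2022; arXiv:2109.08920.

\bibitem{YH25}
W.~Yan and Y.~S. Han, ``The construction of near-optimal universal coding of integers,'' arXiv:2507.23180, 2025.

\bibitem{Rissanen78}
J.~Rissanen, ``Minimax codes for finite alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~389--392, 1978.

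\bibitem{Elias83}
P.~Elias, ``Minimax optimal universal codeword sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~4, pp.~491--502, 1983; also Tech. Memo MIT-LCS-TM-212, 1982.

\bibitem{YHZ}
W.~Yan, Y.~S. Han, and L.~Zheng, ``Optimal universal coding of integers,'' arXiv:2610.01563, Oct. 2026.

\bibitem{MOA}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd~ed. New York, NY, USA: Springer, 2011.

\bibitem{Murota}
K.~Murota, \emph{Discrete Convex Analysis}. Philadelphia, PA, USA: SIAM, 2003.

\end{thebibliography}
\end{document}
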